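# Hölder exponents of distribution functions without the open set condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allaart and Jaerisch proved that the two usual pointwise Hölder exponents agree for distribution functions of Gibbs measures on self-conformal sets, assuming the open set condition. We bound the difference of the exponents for $C^1$ systems with arbitrary overlaps, in terms of an overlap exponent. We then compute the overlap exponent for every self-similar system on the line with commensurable or algebraic contraction ratios. If such a system has an attractor of dimension less than one, the two Hölder exponents agree at every point, for every measure on the attractor, with no separation assumption. An example shows that this fails for $C^{1+\varepsilon}$ systems.

## 1. Introduction

Let $F(x)=\mu((-\infty,x])$ be the distribution function of a probability measure $\mu$. The exponent $\alpha_F(x)$ is the supremum of those $\alpha>0$ for which some polynomial $Q$ of degree less than $\alpha$ satisfies
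$$|F(x+h)-Q(h)|\le C|h|^\alpha\quad\text{for all small }|h|. \tag{1}$$
The exponent $\tilde\alpha_F(x)$ is defined in the same way with $Q\equiv F(x)$. We put $\sup\emptyset=0$.

An *IFS* is a finite family $\Phi=(\phi_i)_{i\in\Lambda}$ of $C^1$ self-maps of a compact interval $X$ with $0<|\phi_i'|<1$. Let $K$ be its attractor and $\pi:\Lambda^{\mathbb N}\to K$ its coding map. For $0<r<1$, let $W(r)$ be the set of words $w$ such that $|\phi_w(X)|\le r|X|$ and no proper prefix of $w$ has this property. Put
$$t(r)=\max_x\#\{\phi_w: w\in W(r),\ \phi_w(X)\cap B(x,r)\ne\emptyset\},$$
$$\gamma=\limsup_{r\to0}\frac{\log t(r)}{\log(1/r)},\qquad s=\limsup_{r\to0}\frac{\log\#\{\phi_w:w\in W(r)\}}{\log (1/r)}.$$
We count maps, not words. Both exponents are invariant under affine changes of coordinates. The condition $\gamma=0$ is Feng's *asymptotically weak separation condition* [Fe].

### Previous results

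The best result I know on equality of the exponents is the following. It extends Allaart's result for self-similar measures [A].

**Theorem (Allaart–Jaerisch [AJ]).** *Let $\Phi$ be $C^{1+\varepsilon}$, and let the intervals $\phi_i(X)$ have disjoint interiors. Let $\psi$ be a Hölder potential of pressure zero, not cohomologous to the geometric potential $\varphi$. If $\mu$ is the projection of a Gibbs measure for $\psi$, then $\alpha_F=\tilde\alpha_F$.*

For similarities, Barral and Feng [BF, Theorems 1.2 and 1.3] used Shmerkin's theorem [Sh] to show that $\gamma=0$ if and only if $s\le1$ in two cases:

- exponentially separated systems without exact overlaps;
- systems $x/\beta+a_i$ with $\beta$ an algebraic integer and all $a_i$ algebraic.

They asked whether $\beta$ may be any algebraic number.

The exact overlaps conjecture was recently proved by Kittle and Kogler [KK], who also report an independent proof by OpenAI. That theorem gives the dimension of self-similar measures, so it concerns typical points. The exponent $\gamma$ concerns the worst point.

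### New results

Call a probability measure $\mathfrak m$ on $\Lambda^{\mathbb N}$ *weakly supermultiplicative* if for every $\varepsilon>0$ there is $c>0$ with
$$\mathfrak m[uv]\ge c\,2^{-\varepsilon|uv|}\,\mathfrak m[u]\,\mathfrak m[v]\quad\text{for all words }u,v.$$
Gibbs measures have this property, as do weak Gibbs measures of continuous potentials. Write
$$\dim_\infty\mu=\liminf_{r\to0}\frac{\log\sup_x\mu(B(x,r))}{\log r}.$$

**Theorem A.** *Let $\Phi$ be any IFS. Suppose that either*

1. *$\mu$ is any Borel probability measure on $K$, and $d=\overline{\dim}_BK$; or*
2. *$\mu=\mathfrak m\circ\pi^{-1}$ with $\mathfrak m$ weakly supermultiplicative, and $d=\dim_\infty\mu$.*

*If $d<1$, then for every $x\in\mathbb R$,*
$$\tilde\alpha_F(x)\le\alpha_F(x)\le\tilde\alpha_F(x)+\frac{\gamma}{1-d}.$$

The hypotheses of [AJ] imply $\gamma=0$ and $\dim_\infty\mu<1$ (Section 2), so Theorem A contains their theorem. Most of the paper is devoted to computing $\gamma$ when no separation is assumed.

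**Theorem B.** *Let $\phi_i(x)=r_ix+a_i$. Assume one of the following.*

- *(i) There are $\lambda\in(0,1)$ and positive integers $k_i$ with $|r_i|=\lambda^{k_i}$.*
- *(ii) All $r_i$ are algebraic.*
- *(iii) There is $c>0$ such that, for infinitely many $n$, distinct maps $\phi_v,\phi_w$ with $|v|=|w|=n$ and equal slopes satisfy $|\phi_v(0)-\phi_w(0)|\ge c^n$.*

*Then $\gamma=\max\{s-1,0\}$ and $\dim_HK=\min\{s,1\}$.*

In (i) and (ii) the translations are arbitrary real numbers, and in (i) the number $\lambda$ may be transcendental. Exact overlaps are allowed in all three cases. The new assertion is the formula for $\gamma$. It answers the question of Barral and Feng, for all real $\beta$ with $|\beta|>1$ and all translations.

**Corollary C.** *Let $\Phi$ be as in Theorem B.*

1. *If $\dim_HK<1$, then $\alpha_F=\tilde\alpha_F$ everywhere, for every Borel probability measure on $K$.*
2. *The Allaart–Jaerisch theorem holds for $\Phi$ with the open set condition replaced by $\sum_i|r_i|\le1$.*

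For nonlinear systems, some restriction on the overlaps is necessary.

**Theorem D.** *For every $d_0>0$ there are $\varepsilon>0$, a $C^{1+\varepsilon}$ IFS with $\overline{\dim}_BK<d_0$, and a projected Bernoulli measure such that $\tilde\alpha_F(0)=1<\alpha_F(0)$. All hypotheses of [AJ] other than the open set condition hold.*

Theorem B has two further consequences, derived in Section 6.

- For these systems, the Assouad spectrum of $K$ is constant and equal to $\dim_HK$. This settles [Fr, Question 17.5.3] for them. The general question is listed as open in [FFK].
- If $\lambda\in(1/2,1)$ is not a root of a nonzero polynomial with coefficients $0,\pm1$, then the Bernoulli convolution $\nu_\lambda$ has $\dim_\infty\nu_\lambda=1$. Shmerkin [Sh] proved this under exponential separation. Varjú [V] proved $\dim_H\nu_\lambda=1$ for transcendental $\lambda$.

I do not know whether Theorem B holds without any of (i)–(iii).

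## 2. Proof of Theorem A

Normalize $|X|=1$. The first inequality is trivial. For the second, suppose that (1) holds for some $\alpha>\tilde\alpha_F(x)$. Then $Q$ is not constant, so
$$Q(h)=F(x)+ah^k+\text{higher terms},\qquad a\neq0,\quad 1\le k<\alpha.$$
Hence $\tilde\alpha_F(x)=k$. For small $r$ and all intervals $J\subset B(x,2r)$,
$$\mu(B(x,r))\ge cr^k,\qquad \mu(J)\le C(r^{k-1}|J|+r^\alpha). \tag{2}$$

Words $w\in W(r)$ have length $O(\log(1/r))$. Uniform continuity of the functions $\log|\phi_i'|$ gives
$$\sup|\phi_w'|\le2^{o(|w|)}\inf|\phi_w'|,$$
so $|\phi_w'|=r^{1+o(1)}$ uniformly on $X$ for these words.

Fix $\delta>\gamma/(1-d)$. We claim that, along a sequence $r\to0$, there are intervals $J\subset B(x,2r)$ with
$$|J|\le r^{1+\delta-o(1)},\qquad \mu(J)\ge r^{k+\gamma+\delta d+o(1)}. \tag{3}$$

*Case 1.* Cover $K$ by at most $r^{-\delta d-o(1)}$ subintervals of $X$ of length $r^\delta$. Apply to them the at most $t(r)$ maps $\phi_w$, $w\in W(r)$, whose images meet $B(x,r)$. This covers $K\cap B(x,r)$ by at most $r^{-\gamma-\delta d-o(1)}$ intervals of length $r^{1+\delta+o(1)}$. By (2), one of them satisfies (3).

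*Case 2.* Choose $\rho\to0$ and points $y=y(\rho)$ with $\mu(B(y,\rho))\ge\rho^{d+o(1)}$. Put $r=\rho^{1/\delta}$.

Let $V$ consist of the words $v\in W(\rho)$ for which $\phi_v(X)$ meets $B(y,\rho)$. Then $\sum_{v\in V}\mathfrak m[v]\ge r^{\delta d+o(1)}$.

By (2) and the pigeonhole principle, there is a map $g$ with $g(X)\cap B(x,r)\ne\emptyset$ such that $U=\{u\in W(r):\phi_u=g\}$ satisfies $\sum_{u\in U}\mathfrak m[u]\ge r^{k+\gamma+o(1)}$.

The cylinders $[uv]$, for $u\in U$ and $v\in V$, are disjoint. They all project into $J=g(X\cap B(y,2\rho))$. Weak supermultiplicativity now gives (3).

Comparing (2) and (3) yields $k+\gamma+\delta d\ge\min\{k+\delta,\alpha\}$. Since $\gamma+\delta d<\delta$, we get $\alpha<k+\delta$. Let $\delta\downarrow\gamma/(1-d)$ and take the supremum over $\alpha$. ∎

**Recovering the theorem of [AJ].** Under their separation hypothesis, the intervals $\phi_w(X)$, $w\in W(r)$, have disjoint interiors and lengths $r^{1+o(1)}$. Thus $\gamma=0$. Also $\sum_{|w|=n}|\phi_w(X)|\le1$, so the pressure satisfies $\mathcal P(\varphi)\le0$.

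The next argument uses only $\mathcal P(\varphi)\le0$, and no separation. Let $\nu$ be the equilibrium state of $\psi$. Then
$$h(\nu)+\int\psi\,d\nu=0\ge\mathcal P(\varphi)\ge h(\nu)+\int\varphi\,d\nu .$$
If equality held throughout, $\varphi$ and $\psi$ would have the same pressure and equilibrium state. They would then be cohomologous [Bo, Theorem 1.28]. So $d'=\int\psi\,d\nu/\int\varphi\,d\nu<1$. The prefixes $w$ of a $\nu$-typical sequence satisfy $\mathfrak m[w]=|\phi_w(X)|^{d'+o(1)}$. Therefore $\dim_\infty\mu\le d'<1$.

## 3. From overlaps to a stationary process

In Sections 3–6, $\Phi$ is as in Theorem B. We have $\dim_HK=\overline{\dim}_BK$ by [Fa]. Covering $K$ by intervals of length $r$ gives
$$\dim_HK\le\min\{s,1\},\qquad s\le\dim_HK+\gamma.$$
These inequalities imply Theorem B if $\gamma=0$, and also if $s\ge1+\gamma$. We therefore assume, for a contradiction, that
$$\gamma>0\quad\text{and}\quad s-\gamma<\beta<1\ \text{ for some }\beta. \tag{4}$$

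We shall build a stationary process whose blocks of length $n$ carry linear entropy below scale $2^{-n}$. Section 4 locates part of this entropy in one window of $n$ scales. Section 5 deduces that the distant past contributes entropy at the current scale. Section 6 shows that (4) forbids such a contribution.

### Notation

Logarithms are in base 2. Implied constants depend only on $\Phi$ unless indicated. Let $\kappa=\min|r_i|$, and change coordinates so that $X=[-\kappa/2,\kappa/2]$.

For a real number $y$, put $[y]_a=\lfloor2^ay\rfloor$. For a bounded random variable $Y$, a finite-valued random variable $\mathcal F$, and integers $0\le a\le b$, put
$$H_a^b(Y\mid\mathcal F)=H([Y]_b\mid[Y]_a,\mathcal F)=H([Y]_b\mid\mathcal F)-H([Y]_a\mid\mathcal F).$$
For a measure $\nu$, $H_a^b(\nu)$ refers to a variable with law $\nu$. Mutual information is denoted by $I$. We use three standard facts.

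- **(E1)** $H_a^b$ lies in $[0,b-a]$ and is additive over adjacent windows $[a,b]$. It is concave in the law and does not increase under further conditioning.
- **(E2)** Suppose $Y'=U+RY+O(2^{-j-b})$, where $U,R$ are determined by $\mathcal F$ and $|R|\asymp2^{-j}$. Then $H_{j+a}^{j+b}(Y'\mid\mathcal F)=H_a^b(Y\mid\mathcal F)+O(1)$.
- **(E3)** $H_a^b(Y\mid\mathcal F,\mathcal G)\ge H_a^b(Y\mid\mathcal F)-I(Y;\mathcal G\mid\mathcal F)$.

Let $G_n$ be the set of maps $\phi_w$ with $\kappa2^{-n}\le|\phi_w'|\le\kappa^{-1}2^{-n}$. These maps have $n^{O(1)}$ different slopes. For large $n$, each such $w$ is a word of $W(\kappa^{-1}2^{-n})$ followed by a word of bounded length. Hence
$$\#G_n\le2^{sn+o(n)},\qquad \max_j\#\{g\in G_n:[g(0)]_n=j\}\le2^{\gamma n+o(n)}. \tag{5}$$
For the same reason, the limsup defining $\gamma$ may be taken along $r=2^{-N}$.

### The process

The next proof uses the averaging familiar from Misiurewicz's proof of the variational principle.

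**Lemma 1.** *There is a stationary sequence $(u_j)_{j\ge1}$ of random words, possibly empty and of bounded length, such that the maps $g_{a,b}=\phi_{u_{a+1}\cdots u_b}$ lie in $G_{b-a}$ and*
$$H\big(g_{0,n}\mid[g_{0,n}(0)]_n\big)\ge\gamma n-O(1)\quad\text{for all }n. \tag{6}$$

*Proof.* Along a sequence $N\to\infty$, choose points $x_N$ and $2^{\gamma N+o(N)}$ words of $W(2^{-N})$ whose maps are distinct and have images meeting $B(x_N,2^{-N})$. Pick one of these words uniformly. Factor it as $u_1\cdots u_N$ with $u_1\cdots u_j\in W(2^{-j})$ for each $j$. The factors have bounded length, $g_{a,b}\in G_{b-a}$, and $H(g_{0,N})=\gamma N+o(N)$.

If $a+n\le N$, then $g_{0,a+n}(0)=x_N+O(2^{-a-n})$. So
$$g_{a,a+n}(0)=g_{0,a}^{-1}(x_N)+O(2^{-n}).$$
It follows that
$$H(g_{0,a+n})-H(g_{0,a})\le H(g_{a,a+n}\mid g_{0,a})\le H\big(g_{a,a+n}\mid[g_{a,a+n}(0)]_n\big)+O(1).$$
Average over $0\le a\le N-n$. Since $|H(g_{0,a+1})-H(g_{0,a})|=O(1)$, the left side telescopes and its average tends to $\gamma n$.

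Conditional entropy is concave and continuous in the joint law. Hence every limit of the averaged laws of $(u_{a+1},\dots,u_{a+n})$ satisfies (6). A diagonal subsequence gives limits for all $n$. These are consistent and shift invariant, so they define the process. ∎

Fix this process, and write
$$P_a=g_{0,a}(0),\quad R_a=g_{0,a}',\quad Z_a=\lim_{b\to\infty}g_{a,b}(0),\quad \mathcal U_a=(u_1,\dots,u_a).$$
Then $|R_a|\asymp2^{-a}$ and
$$Z:=Z_0=P_a+R_aZ_a,\qquad Z_a=g_{a,a+n}(0)+O(2^{-n}).$$
Let $h$ be the entropy rate of the process. For all $a$,
$$I(\mathcal U_a;u_{a+1},\dots,u_{a+n})\le\Delta_n:=H(\mathcal U_n)-nh=o(n). \tag{7}$$

We record two consequences of (6). First, the slope $R_n$ has entropy $O(\log n)$, so
$$H(P_n\mid[P_n]_n)\ge\gamma n-O(\log n). \tag{8}$$
Second, for large $n$ there are sets $S_n\subset\mathbb Z$ with
$$\#S_n\le2^{\beta n},\qquad\mathbb P([P_n]_n\notin S_n)\to0. \tag{9}$$
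To see this, let $\varepsilon=(\beta-s+\gamma)/2$. Let $S_n$ consist of those $j$ for which at least $2^{(\gamma-\varepsilon)n}$ maps $g\in G_n$ have $[g(0)]_n=j$. The size bound follows from (5). Also by (5), the left side of (6) is at most $\gamma n+o(n)-\varepsilon n\,\mathbb P([P_n]_n\notin S_n)$. This proves (9).

## 4. One window carries linear entropy

**Proposition 2.** *There is $c>0$ such that, for infinitely many $n$, some integer $L\ge n$ satisfies $H_L^{L+n}(P_n)\ge cn$.*

No upper bound on $L$ is needed. This is the only place where (i)–(iii) are used.

*Proof under (iii).* Appending a common suffix to two words of equal slope preserves the difference of their translations. So, for infinitely many $n$, distinct values of $P_n$ are $2^{-O(n)}$-separated once the length and slope of $u_1\cdots u_n$ are given. For these $n$ and a fixed integer $q\ge2$, we get $H(P_n\mid[P_n]_{qn})=O(\log n)$. By (8), one of the windows $[jn,(j+1)n]$, $1\le j<q$, is as required. ∎

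For (i) and (ii), we compare the entropy in (8) with the size of iterated sumsets. This idea comes from the proofs of the exact overlaps conjecture (see [KK]). Here we also dilate the summands at random, which forces entropy into a single window.

### Small sumsets

Let $A_n=\{g(0):g\in G_n\}$. In case (ii), put $\lambda=1/2$. There is $C$ such that
$$\#(\lambda^{t_1}A_n+\dots+\lambda^{t_M}A_n)\le(2M)^{Cn} \tag{10}$$
for all $M,n\ge1$ and all integers $0\le t_j<n$.

Indeed, $\phi_w(0)=\sum_jr_{w_1}\cdots r_{w_{j-1}}a_{w_j}$. So every element of the sumset has the form $\sum_{i\in\Lambda}a_iz_i$, where the $z_i$ are as follows.

- In case (i), $z_i$ is an integer polynomial in $\lambda$, of degree $O(n)$, with coefficients in $[-M,M]$.
- In case (ii), $z_i$ is a sum of $O(Mn)$ products of $O(n)$ factors from $\{1/2\}\cup\{r_j\}$. In a fixed basis of the number field generated by the $r_j$, these factors act by rational matrices. So the coordinates of all possible $z_i$ have a common denominator of size $2^{O(n)}$, and have absolute value at most $M2^{O(n)}$.

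Counting the possibilities gives (10).

### Trees

A *$0$-tree* is a single point. A *$(D+1)$-tree* is a disjoint union $T=T_0\cup T_1$ of two $D$-trees, its *children*, with $\operatorname{diam}T_i\le\frac14\operatorname{diam}T$. The children are at distance at least $\frac12\operatorname{diam}T$ from each other. The *nodes* of $T$ are $T$ and all its descendants. A point of a $D$-tree lies in exactly $D$ nodes of positive diameter.

The next lemma is a form of the Littlewood–Paley inequality for lacunary sets of finite order [SS]. Its proof adapts an energy argument of Chang [C].

**Lemma 3.** *For each $M\ge2$ there is $C_M>1$ with the following property. If a finite set $A\subset\mathbb R$ contains no $(D+1)$-tree, then its $M$-fold sumset has at least $(C_M^{-D}\#A)^M$ elements.*

*Proof.* Let $f_A(\xi)=\sum_{a\in A}e^{ia\xi}$. Put $N(A)=\langle|f_A|^{2M}\rangle^{1/M}$, where $\langle\cdot\rangle$ is the mean value over $\mathbb R$. Then $N(A)^M$ counts the solutions in $A$ of
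$$x_1+\dots+x_M=y_1+\dots+y_M.$$
By Cauchy–Schwarz it suffices to prove $N(A)\le C_M^D\#A$. We use induction on $D$. For $D=0$, the set $A$ has at most one point.

Let $D\ge1$. We may assume that $A$ contains a $D$-tree. Choose one, $T$, of least diameter, and translate so that $0\in T$. Put
$$B=A\cap(0,\infty),\qquad B_j=A\cap[(5/4)^j,(5/4)^{j+1}).$$
No $B_j$ contains a $D$-tree $T'$. Otherwise
$$\operatorname{diam}T\le\operatorname{diam}T'\le\tfrac14(5/4)^j\le\tfrac14\operatorname{diam}(T\cup T'),$$
and $T\cup T'$ would be a $(D+1)$-tree.

In a solution with all terms in $B$, the largest terms on the two sides differ by a factor of at most $M$. Hölder's inequality therefore gives
$$N(B)^M\le M^2\sum_{|j-j'|\le O_M(1)}\big\langle f_{B_j}\overline{f_{B_{j'}}}\,|f_B|^{2M-2}\big\rangle\le O_M(1)\,N(B)^{M-1}\sum_jN(B_j).$$
By induction, $N(B)\le O_M(1)C_M^{D-1}\#B$. The same holds for $B^-=A\cap(-\infty,0)$. The triangle inequality gives $N(A)\le3(N(B)+N(B^-)+1)$. This closes the induction if $C_M$ is large enough. ∎

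### Proof of Proposition 2 under (i) or (ii)

Let $n$ be large.

**Step 1: extracting trees.** Choose $M_0\geq2$ with $C\log(2M_0)/M_0\le\gamma/4$. By (10) and Lemma 3, every subset of $A_n$ with at least $2^{\gamma n/2}$ points contains a $D$-tree, where
$$D=\lceil c_1n\rceil,\qquad c_1=\gamma/(4\log C_{M_0}).$$

Take a $D$-tree that lies in the support of the law of $P_n$ and in one dyadic interval of length $2^{-n}$. Subtract from the law the largest possible multiple of the uniform measure on this tree. Repeat with the remainder for as long as possible. Each step removes an atom, so the procedure stops.

The final remainder has fewer than $2^{\gamma n/2}$ atoms in each such dyadic interval. If $\theta$ is the total mass removed, then
$$H(P_n\mid[P_n]_n)\le1+\theta Cn+\gamma n/2.$$
By (8), $\theta\ge\gamma/(3C)$.

After normalization, the removed part is the law of a uniform point $Y$ of a random $D$-tree $T$ of diameter at most $2^{-n}$. For $p\ge1$, let $b_p$ be the expected number of nodes that contain $Y$ and have diameter in $(2^{-(p+1)n},2^{-pn}]$. Let $b=\max_pb_p$.

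**Step 2: $b\ge c_2n$ for a constant $c_2>0$.** Take $M$ independent copies $(T_i,Y_i)$ of $(T,Y)$. Independently, take independent uniform $t_i\in\{0,\dots,n-1\}$. Put $S=\sum_i\lambda^{t_i}Y_i$. Given the trees and the $t_i$, the vector $(Y_i)$ has entropy $MD$.

Suppose we know the trees, the $t_i$ and $S$. We recover $(Y_i)$ by asking binary questions. Keep, for each $i$, a current node $v_i\ni Y_i$, starting from $T_i$. While some current node is not a point, choose the first $i$ maximizing $\rho=\lambda^{t_i}\operatorname{diam}v_i$.

- If $\lambda^{t_j}\operatorname{diam}v_j<\rho/(2M)$ for all $j\neq i$, then $S$ locates $\lambda^{t_i}Y_i$ in a set of diameter less than $\rho/2$. This determines which child of $v_i$ contains $Y_i$.
- Otherwise, ask which child contains $Y_i$.

Replace $v_i$ by that child and continue. The possible strings of answers form a prefix-free code, so their entropy is at most their expected length. By (10),
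$$MD\le Cn\log(2M)+\mathbb E(\text{number of questions}). \tag{11}$$

A question at a node of $T_i$ of scaled diameter $\rho$ requires some $j\ne i$ and a node $v\ni Y_j$ of $T_j$ with
$$\lambda^{t_j}\operatorname{diam}v\in[\rho/(2M),\rho].$$
For fixed $\rho$ and $v$, this holds for $O_M(1)$ values of $t_j$. It also forces $\operatorname{diam}v\in[\rho/(2M),\lambda^{-n}\rho]$. This interval meets $O_M(1)$ of the ranges defining the $b_p$. For fixed $\rho$, the expected number of such $v$ is therefore $O_M(b/n)$.

The triples $(T_i,Y_i,t_i)$ are independent, so the expected number of questions is $O_M(Db/n)$. Dividing (11) by $D$ gives
$$M\le c_1^{-1}C\log(2M)+O_M(b/n).$$
A large fixed $M$ gives $b\ge c_2n$.

**Step 3: from nodes to entropy.** Let $V_L$ be the largest node that contains $Y$ and has diameter at most $2^{-L}$. Given $T$, distinct possible values of $V_L$ are more than $2^{-L-1}$ apart. So, given $T$, the variables $V_L$ and $[Y]_L$ determine each other up to $O(1)$ choices.

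A node at depth $j$ has conditional probability $2^{-j}$. Hence $H(V_L\mid T)$ is the expected depth of $V_L$. It follows that
$$H_{pn}^{(p+1)n}(Y\mid T)=b_p+O(1).$$
For the maximizing $p$, concavity gives $H_{pn}^{(p+1)n}(P_n)\ge\theta(c_2n-O(1))$. Take $L=pn$. ∎

## 5. The distant past contributes entropy

For integers $k,\ell\ge1$ and $a\ge k$, put $\mathcal F_a=(R_a,u_{a-k+1},\dots,u_a)$. Define
$$\operatorname{Av}f(a)=\limsup_{N\to\infty}\frac{\ell}{N}\sum_{k\le a<N,\ \ell\mid a}f(a),\qquad \mathcal V(k,\ell)=\operatorname{Av}H_a^{a+\ell}(P_a\mid\mathcal F_a).$$

**Proposition 4.** *With $c$ as in Proposition 2, $\mathcal V(k,\ell)\ge c\ell-O(1)$, uniformly in $k$ and $\ell$.*

*Proof.* Take $n,L$ from Proposition 2, and let $N=Jn$. For $0\le j<J$, put
$$B_j=(u_{jn+1},\dots,u_{(j+1)n}),\qquad Y_j=g_{jn,(j+1)n}(0),\qquad\chi_j=\big(g_{jn,(j+1)n}',[Y_j]_L\big).$$
Let $\chi=(\chi_j)_{j<J}$ and $B_{<j}=(B_i)_{i<j}$. Then $P_N=\sum_jR_{jn}Y_j$, and $\chi$ determines every $R_{jn}$.

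Given $\chi$ and $B_{<j}$, the terms of this sum before the $j$th are known exactly. The sum of the later terms is known up to $O(2^{-(j+1)n-L})$. By (E1)–(E3) and stationarity,
$$\begin{aligned}H_{jn+L}^{(j+1)n+L}(P_N\mid\chi)&\ge H_L^{L+n}(Y_j\mid\chi,B_{<j})-O(1)\\&\ge cn-O(\log n)-I(B_j;\chi,B_{<j}\mid\chi_j).\end{aligned}$$
The term $O(\log n)$ accounts for conditioning on the slope in $\chi_j$. By the chain rule, the mutual informations sum to
$$\sum_jH(B_j\mid\chi_j)-H(B_{<J}\mid\chi)=JH(B_0)-H(B_{<J})+H(\chi)-\sum_jH(\chi_j)\le J\Delta_n.$$
Sum over $j$ and discard the window $[N,N+L]$. This gives
$$H_0^N(P_N\mid\chi)\ge J\big(cn-\Delta_n-O(\log n)\big)-L. \tag{12}$$

We now bound the same quantity from above. Since $L\ge n$, the variable $\chi$ determines $P_N-P_{jn}$ up to $O(2^{-(j+1)n})$. By (E1)–(E3) and (7),
$$\begin{aligned}H_{jn}^{(j+1)n}(P_N\mid\chi)&\le H_{jn}^{(j+1)n}(P_{jn}\mid R_{jn})+O(1)\\&\le H_{jn}^{(j+1)n}(P_{jn}\mid R_{jn},B_j)+\Delta_n+O(1).\end{aligned}$$
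Split $[jn,(j+1)n]$ into windows $[a,a+\ell]$ with $\ell\mid a$ and $a\ge jn+k$, and a remainder of total length at most $k+2\ell$. For each such $a$, the pair $(R_{jn},B_j)$ determines both $\mathcal F_a$ and $P_a-P_{jn}$. Thus
$$H_a^{a+\ell}(P_{jn}\mid R_{jn},B_j)\le H_a^{a+\ell}(P_a\mid\mathcal F_a)+O(1).$$
Sum these bounds, compare with (12), and let $J\to\infty$. We get
$$\mathcal V(k,\ell)+O(1)\ge\frac\ell n\big(cn-2\Delta_n-O(\log n)-k-2\ell\big).$$
Finally let $n\to\infty$ along the sequence from Proposition 2. ∎

## 6. End of the proof of Theorem B

We use Hochman's inverse theorem in the following form. It is obtained from [H, Theorem 2.7] by averaging the entropies of the components at each level.

**Inverse theorem.** *For every $\varepsilon>0$ and $m\ge1$ there is $\delta>0$ such that the following holds for all large $\ell$. Let $\eta,\nu$ be probability measures on $[0,1]$ with $H_0^\ell(\eta*\nu)\le H_0^\ell(\eta)+\delta\ell$. Then all but at most $\varepsilon\ell$ indices $1\le i\le\ell$ satisfy*
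$$H_i^{i+m}(\eta)\ge(1-2\varepsilon)m\quad\text{or}\quad H_i^{i+m}(\nu)\le2\varepsilon m.$$

The next proposition adapts the argument of [H, Theorem 1.3] to our process, which need not be independent or ergodic.

**Proposition 5.** *Let $0<\varepsilon<(1-\beta)/3$. For every sufficiently large $\ell$ there is $k$ with $\mathcal V(k,\ell)\le5\varepsilon\ell$.*

*Proof.* **Step 1: entropy dimension.** Let $h_m=H([Z]_m)$. If $\mathcal F$ is determined by $\mathcal U_a$, then (7) and stationarity give
$$h_m-\Delta_m-O(1)\le H([Z_a]_m\mid\mathcal F)\le h_m.$$
By (E2), it follows that
$$H_a^{a+m}(Z)\ge H_a^{a+m}(Z\mid\mathcal U_a)\ge h_m-\Delta_m-O(1).$$
Summing over consecutive windows shows that $\liminf h_N/N\ge\limsup h_m/m$. So $\sigma=\lim h_m/m$ exists. Uniformly in $a$ and in such $\mathcal F$,
$$H([Z_a]_m\mid\mathcal F)=\sigma m+o(m). \tag{13}$$

Fix $a\ge k$, and put
$$\mathcal G=(\mathcal F_a,[P_a]_a),\qquad\xi=2^aP_a-[P_a]_a,\qquad\zeta=\tfrac12+2^aR_aZ_a.$$
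Both $\xi$ and $\zeta$ lie in $[0,1]$, by our choice of $X$. Let $\nu$ and $\eta$ be their respective conditional laws given $\mathcal G$. These are random measures. By the definitions, (E2) and (13),
$$\mathbb EH_0^\ell(\nu)=H_a^{a+\ell}(P_a\mid\mathcal F_a),\qquad\mathbb EH_0^\ell(\eta)=\sigma\ell+o(\ell), \tag{14}$$
uniformly in $a$ and $k$.

**Step 2: convolution adds little entropy.** Let $B=(u_{a+1},\dots,u_{a+\ell})$. Then
$$I(\mathcal U_a;B\mid\mathcal G)\le H(B\mid u_{a-k+1},\dots,u_a)-\ell h.$$
For fixed $\ell$, this tends to $0$ as $k\to\infty$, uniformly in $a$.

The variable $\zeta'=\frac12+2^aR_ag_{a,a+\ell}(0)$ is determined by $(\mathcal G,B)$ and equals $\zeta+O(2^{-\ell})$. By Pinsker's inequality, the conditional law of $(\xi,\zeta')$ given $\mathcal G$ approaches the product of its marginals in expected total variation.

The variable $[\xi+\zeta']_\ell$ takes values in a fixed set of size $O(2^\ell)$, and entropy is uniformly continuous on the laws on that set. So we can fix $k=k(\ell)$ such that, for all $a\ge k$,
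$$\mathbb EH_0^\ell(\eta*\nu)\le H_0^\ell(\xi+\zeta\mid\mathcal G)+O(1)\le H_a^{a+\ell}(Z)+O(1).$$
The last step uses $\xi+\zeta=2^aZ-[P_a]_a+\frac12$.

Put $\Gamma=H_0^\ell(\eta*\nu)-H_0^\ell(\eta)$. By concavity, $\Gamma\ge-O(1)$. Since $\operatorname{Av}H_a^{a+\ell}(Z)=\sigma\ell$, (14) gives $\operatorname{Av}\mathbb E\Gamma\le o(\ell)$. By Markov's inequality, for each fixed $\delta>0$,
$$\operatorname{Av}\mathbb P(\Gamma>\delta\ell)\to0\quad\text{as }\ell\to\infty. \tag{15}$$

**Step 3: $\eta$ is rarely close to uniform.** For $1\le i\le\ell$, put $e_i=H_i^{i+m}(\eta)$. Let $e_i'$ be $H_i^{i+m}(\zeta\mid\mathcal U_{a+i})$, computed under the conditional probability given the value of $\mathcal G$. Then $e_i'\le e_i$.

Given $\mathcal U_{a+i}$, the variable $\zeta$ is an affine image of $Z_{a+i}$, with slope of modulus $\asymp2^{-i}$. So (13) gives $\mathbb Ee_i'=\sigma m+o(m)$. Also $\sum_ie_i\le mH_0^\ell(\eta)+m^2$. By (14), when $\ell$ is large in terms of $m$,
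$$\frac1\ell\sum_i\mathbb E(e_i-e_i')\le o(m).$$

Let $q_i=\mathbb P([g_{a+i,a+i+m}(0)]_m\notin S_m\mid\mathcal G)$. By (E2) and (9),
$$e_i'\le\beta m+q_im+O(1),$$
and $\mathbb Eq_i\to0$ as $m\to\infty$, uniformly in $a$, $i$ and $k$. Together these estimates give
$$\frac1\ell\sum_i\mathbb E(e_i-\beta m)^+\le o(m).$$
Fix $m$ so large that this is at most $\varepsilon^2m$ for all large $\ell$. Since $1-2\varepsilon>\beta+\varepsilon$,
$$\mathbb E\,\#\{i:e_i\ge(1-2\varepsilon)m\}\le\varepsilon\ell. \tag{16}$$

**Step 4: conclusion.** Take $\delta$ from the inverse theorem. If $\Gamma\le\delta\ell$, then
$$H_0^\ell(\nu)\le m+\frac1m\sum_{i=1}^\ell H_i^{i+m}(\nu)\le m+3\varepsilon\ell+\#\{i:e_i\ge(1-2\varepsilon)m\}.$$
Otherwise we use $H_0^\ell(\nu)\le\ell$. By (14)–(16), $\mathcal V(k(\ell),\ell)\le4\varepsilon\ell+o(\ell)$. ∎

For $\varepsilon<c/5$ and large $\ell$, Propositions 4 and 5 contradict each other. So (4) is impossible, and Theorem B is proved. ∎

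**Proof of Corollary C.** If $\dim_HK<1$, Theorem B gives $\gamma=0$, and case 1 of Theorem A applies.

If $\sum|r_i|\le1$, then $s\le1$, so again $\gamma=0$. Moreover $\mathcal P(\varphi)\le0$, so $\dim_\infty\mu<1$ by the argument at the end of Section 2. Case 2 of Theorem A applies. ∎

**The two further consequences.** If $\gamma=0$, the covering in case 1 of Section 2 shows that $K\cap B(x,r)$ is covered by at most $r^{-\delta\dim_HK-o(1)}$ intervals of length $r^{1+\delta}$. This holds for each $\delta>0$, uniformly in $x$. Hence the Assouad spectrum is at most $\dim_HK$, and the reverse inequality always holds. If $\gamma>0$, then $\dim_HK=1$ and the claim is trivial.

For the Bernoulli convolution, the hypothesis on $\lambda$ says that distinct words give distinct maps. So $s=1/\log(1/\lambda)>1$, and each word of $W(r)$ has mass $\asymp r^s$. Therefore $\nu_\lambda(B(x,r))\le O(t(r)r^s)\le r^{1-o(1)}$, uniformly in $x$.

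## 7. Proof of Theorem D

We use three maps with a common fixed point. We choose the coordinate so that the measure is almost uniform near that point.

Fix $0<p<1/100$ and $X=[-1,1]$. Let $E(x)=1+p^2(1+x)/4$, so that $E(X)\subset[1,9/8]$. Let $b_1,b_2,\dots$ be independent, taking the values $0,1,2$ with probabilities $\frac14,\frac12,\frac14$. Put $U_n=\sum_{j\le n}b_j2^{-j}$ and $U=\lim U_n$. Then $U$ has density $(1-|u-1|)^+$, and $0\le U-U_n\le2^{1-n}$.

**A coordinate.** Let $\mu$ be any probability measure on $X$. Let $V$ have law $\mu\circ E^{-1}$ and be independent of the $b_j$. The density $f$ of $V+U$ has these properties:

- it is Lipschitz, bounded by $1$, and zero outside $(1,4)$;
- it is at least $1/8$ on $[5/4,5/2]$;
- it is nonincreasing on $[5/2,\infty)$.

For $v>0$, define
$$\Theta(v)=\Theta_\mu(v)=c_\mu^{-1}\sum_{n\in\mathbb Z}p^n\,\mathbb P\big(2^n(V+U)\ge v\big),$$
where $c_\mu\ge1$ is chosen so that $\Theta(1)=1$. Terms with $2^{n+2}\le v$ vanish. We have
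$$\Theta(2v)=p\,\Theta(v),\qquad-c_\mu\Theta'(v)=\sum_n(p/2)^nf(2^{-n}v).$$
Thus $\Theta$ is a decreasing diffeomorphism of $(0,\infty)$ with locally Lipschitz derivative. It satisfies $\Theta(v)\asymp v^{-1/\theta}$, where $\theta=1/\log_2(1/p)$. Also $|\Theta'|\le4/p$ on $[1,\infty)$. Implied constants in this section may depend on $p$.

We claim that
$$|\Theta'(v')|\le17|\Theta'(v)|\quad\text{for }v'\ge v. \tag{17}$$
Choose $j$ with $2^{-j}v\in[5/4,5/2)$. In the series for $-c_\mu\Theta'$, the terms with $n<j$ do not increase when $v$ is replaced by $v'$. The other terms sum to at most $2(p/2)^j\le16c_\mu|\Theta'(v)|$. This proves (17).

**The maps.** For $b=0,1,2$, define
$$\phi_b(\pm\Theta(v))=\pm\Theta(2v+b),\qquad\phi_b(0)=0.$$
Also let $\phi_\pm=\pm\,\Theta\circ E$. All five maps are defined near $X$ and send $X$ into itself. The maps $\phi_\pm$ have Lipschitz derivatives, with $0<|\phi_\pm'|\le p$ on $X$. For $|x|=\Theta(v)$, (17) gives
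$$\phi_b'(x)=p\,\frac{\Theta'(v+b/2)}{\Theta'(v)}\in(0,17p].$$

By the scaling relation, $\log|\Theta'|$ has derivative $O(1/v)$ almost everywhere, and $|\Theta'(v)|\asymp\Theta(v)/v$. Hence
$$\phi_b'(x)=p+O(|x|^\theta),\qquad\phi_b''(x)=O(1/|x|)\ \text{ a.e.}$$
For $|y|\le|x|$, use the first estimate when $|x-y|\ge\frac12|x|^{1+\theta}$, and the second otherwise. This shows that $\phi_b'$ is Hölder with exponent $\theta/(1+\theta)$, including at $0$.

So the five maps form a $C^{1+\varepsilon}$ IFS. Its attractor satisfies $\overline{\dim}_BK\le\log5/\log(1/(17p))$, which tends to $0$ with $p$.

**The measure.** Let $\mathcal T\mu$ be the law of $\pm\Theta_\mu(2^N(V+U_N))$. Here the sign is fair, $\mathbb P(N=n)=(1-p)p^n$ for $n\ge0$, and the sign, $N$, $V$ and the $b_j$ are independent.

Weak convergence of $\mu$ implies uniform convergence of $\Theta_\mu$ on $[1,\infty)$. So $\mathcal T$ is a continuous self-map of the compact convex set of probability measures on $X$. By the Schauder–Tychonoff theorem it has a fixed point. Let $\mu$ be a fixed point, and use the corresponding IFS.

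We have
$$\phi_{b_n}\circ\dots\circ\phi_{b_1}\circ\phi_\pm(x)=\pm\Theta\big(2^n(E(x)+U_n)\big).$$
Separating the cases $N=0$ and $N\ge1$ in $\mu=\mathcal T\mu$ therefore gives
$$\mu=\tfrac{1-p}2(\phi_+\mu+\phi_-\mu)+\tfrac p4(\phi_0\mu+2\phi_1\mu+\phi_2\mu),$$
where $\phi\mu=\mu\circ\phi^{-1}$. So $\mu$ is a projected Bernoulli measure. Its potential has pressure zero, while $\mathcal P(\varphi)<0$ because $5\cdot17p<1$. The two potentials are thus not cohomologous.

**The exponents at $0$.** For $x=\Theta(v)$ with $v\ge2$,
$$\mu((0,x])=\frac{1-p}2\sum_{n\ge0}p^n\,\mathbb P\big(2^n(V+U_n)\ge v\big).$$
Since $f\le1$, replacing $U_n$ by $U$ changes the $n$th probability by at most $2^{1-n}$. Both probabilities vanish if $2^{n+2}\le v$. The total error is therefore at most
$$\sum_{2^{n+2}>v}2(p/2)^n=O(\Theta(v)/v)=O(x^{1+\theta}).$$
The terms with $n<0$ in the definition of $\Theta(v)$ vanish for $v\ge2$. Also $\mu$ is symmetric and $\mu(\{0\})=0$. Hence
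$$F(x)=\frac12+\frac{(1-p)c_\mu}{2}\,x+O(|x|^{1+\theta}).$$
So $\tilde\alpha_F(0)=1$ and $\alpha_F(0)\ge1+\theta$. ∎
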